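\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathrm e}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Mel'nikov method without smallness or decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kepler problem with a time-periodic central perturbation, analytic at large distances, whose oscillating part is a force asymptotic to $f(t)r^{-\delta-1}$. If $\delta>-1/2$, then at every large angular momentum there are parabolic homoclinic orbits, symbolic dynamics and all sixteen combinations of final motions. The amplitude is arbitrary, $f$ is any nonzero continuous function of zero mean, and the perturbing potential may grow at infinity. The proof counts the complex zeros of an exact Mel'nikov function. It also gives transversality when the first harmonic of $f$ is present. The exponent $-1/2$ is sharp, and at this exponent we find the exact critical amplitude. In particular, the Gyld\'en problem is chaotic for every nonconstant periodic mass law.
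\end{abstract}

\section{Introduction}

The literature on Mel'nikov's method \cite{Me} is very large, and we recall only the part which concerns orbits homoclinic to infinity. Cicogna and Santoprete \cite{CS0,CS} adapted to these orbits the analytic procedure of Chow, Hale and Mallet-Paret \cite{CHM}. Their criterion has three hypotheses: the perturbation is small, it decays fast enough at infinity, and a first-order integral has suitable zeros. For their model example, the Kepler potential plus $\ep r^{-\delta}\sin 2\pi\nu t$, the decay condition is $\delta>1/2$. Chaos is then inferred by appeal to constructions such as that of Moser \cite{Mo}. For small perturbations of Gyld\'en type, a shift on infinitely many symbols was obtained by Diacu and \c Selaru \cite{DS}.

Our aim is to remove all three hypotheses when the perturbation is central and the angular momentum is large. The true threshold turns out to be $\delta=-1/2$, so that the perturbing potential may be unbounded. For instance, the potential
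\[
-\frac1r+\ep\sqrt r\,\sin t
\]
has oscillatory motions of nonzero angular momentum if and only if $0<|\ep|<4$. We also treat the regime of \cite{CS}, with fixed angular momentum and small amplitude, for all $\delta\ge-1/2$. The passage from homoclinic orbits to chaos is proved directly, since McGehee's coordinates \cite{McG} do not regularize our equations.

Results without a small amplitude are known for particular three-body models. They include the circular restricted problem \cite{GMS}, the restricted isosceles problem at large \cite{GPSV} and at almost every \cite{PT} angular momentum, and recently the elliptic restricted problem for all masses and eccentricities \cite{HW}. In these models the time-dependent part of the potential is explicit and is $O(r^{-3})$. The general theorem of \cite{BDFT} needs neither symmetry nor periodicity, but gives only parabolic half-orbits, for perturbing potentials $O(r^{-\delta})$ with $\delta>5/4$. We know of no earlier proof of chaos for the Gyld\'en problem with arbitrary amplitude, and of no determination of the threshold.

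Several ingredients are borrowed. The effective potential is Kapitza's \cite[\S30]{LL}. The study of separatrices near a complex singularity goes back to Lazutkin \cite{La}; see also \cite{BFGS,GMS}. It is normally used to obtain an exponentially small asymptotic formula. We use it only to compute a winding number, for which a relative error $o(1)$ is enough, and this is what allows such weak hypotheses. Non-central perturbations are not treated. The last two sections contain the applications.

\section{Statement of the Problem}

For a central force the angular momentum is conserved. If $L>0$ is its modulus, the radial equation is
\begin{equation}\label{eq}
\dot r=p,\qquad \dot p=\frac{L^2}{r^3}+F(r,t).
\end{equation}
We assume that $F$ is continuous, $2\pi$-periodic in $t\in\R$, real for real $r$, and holomorphic in $r$ in a sector $|r|>r_0$, $|\arg r|<\pi/3$. Let $\av{\cdot}$ denote the time average, and put $F_0=\av F$, $F_1=F-F_0$. We assume that, as $r\to\infty$ in the sector and uniformly in $t$,
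\begin{equation}\label{hyp}
F_0=-r^{-2}\big(\mu+o(1)\big),\qquad F_1=r^{-\delta-1}\big(f(t)+o(1)\big),
\end{equation}
with $\mu>0$, $f\not\equiv0$ and $\delta>-1$. The last inequality says that the force vanishes at infinity. The oscillating potential has order $r^{-\delta}$, or $\log r$ if $\delta=0$.

The function $f$ is continuous and has zero mean. In terms of its Fourier coefficients $f_k=\av{f\ee^{-ikt}}$ we define
\begin{equation}\label{lam}
k_0=\min\{k\ge1: f_k\ne0\},\qquad \lambda=\sum_{k\ge1}\frac{|f_k|^2}{k^2}.
\end{equation}
The oscillating force produces a repulsive effective potential $\lambda r^{-2\delta-2}$, which competes with $-\mu/r$. Three situations arise.

\medskip\noindent
{\em i)} $\delta>-1/2$. The Keplerian term prevails, and we put $m=\mu$.

\smallskip\noindent
{\em ii)} $\delta=-1/2$ and $\lambda<\mu$. The attracting mass is reduced to $m=\mu-\lambda$.

\smallskip\noindent
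{\em iii)} $\delta=-1/2$ and $\lambda\ge\mu$, or $\delta<-1/2$. The Keplerian attraction is cancelled or overcome at large distances.

\medskip
Following Chazy, a solution is called {\em hyperbolic} in the future if $r\to\infty$ and $|p|$ has a positive limit, and {\em parabolic} if $r\to\infty$ and $p\to0$. It is {\em bounded} if $\limsup r<\infty$, and {\em oscillatory} if $\liminf r<\limsup r=\infty$. The same terms apply to the past. By a {\em passage} we mean a crossing of the pericentre section $\Sigma$ defined in Sect.~5, which lies at distance of order $L^2$ from the centre.

\begin{theorem}\label{main}
In cases i) and ii) there is $L_0$ such that the following holds for every $L\ge L_0$.

\smallskip\noindent
(a) Up to time shifts by multiples of $2\pi$, there are at least $2$ and at most $2k_0$ solutions which are parabolic at both ends and make exactly one passage. If $k_0=1$, the stable and unstable manifolds of infinity meet transversally along both of them.

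\smallskip\noindent
(b) There are a closed interval $J$, of length less than $2\pi$, and an integer $K$ with this property. For every finite, one-sided or two-sided sequence of integers with $N_{j+1}-N_j\ge K$, some solution has its passages precisely at times $t_j\in J+2\pi N_j$. At an end where the sequence stops, the solution can be chosen parabolic or hyperbolic at will. For a two-sided periodic sequence of gaps, $r(t)$ can be chosen periodic.

\smallskip\noindent
(c) All sixteen combinations of past and future final motions occur. The period map has positive topological entropy on a compact invariant set.
\end{theorem}

The proof occupies Sects.~3--5. In Sect.~6 we show that the theorem fails throughout case {\em iii)}.

\section{General Results. The Effective Potential}

We write $a\asymp b$ if $a/b$ lies between two positive constants. These constants, those implied by $O(\cdot)$ and those denoted by $C$ do not depend on $L$. Primes denote derivatives in the radial variable.

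Let $b,g,q$ be the functions of $(\rho,t)$, periodic and of zero mean in $t$, defined by
\[
\partial_tb=F_1,\qquad \partial_tg=b,\qquad \partial_tq=F_1'g+\av{bb'}.
\]
The last right-hand side has zero mean, by an integration by parts. We make the area-preserving change of variables
\begin{equation}\label{ch}
r=\psi(\rho,t):=\rho+g,\qquad p=b+\frac{y+q}{\psi'}.
\end{equation}
With $V_0(r)=\int_r^\infty F_0$, we introduce the effective potential and two energies,
\[
U=\frac{L^2}{2\rho^2}+V_0(\rho)+\frac12\av{b^2},\qquad
h=\frac{y^2}2+U(\rho),\qquad
E=\frac{p^2}2+\frac{L^2}{2r^2}+V_0(r).
\]
Errors will be measured by
\[
\nu=|\rho|^{-\delta-2},\qquad w=|y|+L|\rho|^{-1}+|\rho|^{-1/2}+|\rho|^{-\delta-1}.
\]

\begin{lemma}\label{nf}
For $|\arg\rho|\le3\pi/10$, $|\rho|\ge C$ and all complex $y$, system (\ref{eq}) becomes
\begin{equation}\label{sys}
\dot\rho=\frac{y+q}{\psi'^2}=y+O(\nu w),\qquad \dot y=-U'(\rho)+O(\nu w^2/|\rho|).
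\end{equation}
Moreover
\begin{equation}\label{en}
\dot E=pF_1(r,t),\qquad \dot h=O(\nu w^3/|\rho|),\qquad E-h=O(w|\rho|^{-\delta-1}+\nu w^2).
\end{equation}
\end{lemma}

\pf We have $b,g=O(|\rho|^{-\delta-1})$ and $q=O(\nu|\rho|^{-\delta-1})$. By Cauchy's estimates each derivative gains a factor $|\rho|^{-1}$; in particular $\psi'=1+O(\nu)$. The identity $\dot r=\psi'\dot\rho+b$ gives the first equation. Differentiating it again,
\[
\ddot r=\psi'\ddot\rho+\psi''\dot\rho^2+2b'\dot\rho+F_1(\rho,t).
\]
Put $F_L=L^2/r^3+F_0$, so that $-U'=F_L-\av{bb'}$. Since $y=\psi'^2\dot\rho-q$, we find
\begin{align*}
\dot y+U'={}&\psi'\psi''\dot\rho^2-q'\dot\rho+\big[\psi'F_L(\psi)-F_L(\rho)\big]\\
&+\big[\psi'\big(F_1(\psi,t)-F_1(\rho,t)\big)-F_1'(\rho,t)g\big].
\end{align*}
The two brackets are $O(\nu L^2|\rho|^{-3}+\nu|\rho|^{-2})$ and $O(\nu|\rho|^{-2\delta-3})$. Thus all four terms are $O(\nu w^2/|\rho|)$. Finally, (\ref{en}) follows from (\ref{eq}), (\ref{sys}) and the relations $U'=O(w^2/|\rho|)$, $r=\rho(1+O(\nu))$, $p=y+b+O(\nu w)$.\eop

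By Parseval's identity, $\frac12\av{b^2}=(\lambda+o(1))\rho^{-2\delta-2}$. Hence in cases {\em i)} and {\em ii)}
\begin{equation}\label{eff}
-U'=\frac{L^2}{\rho^3}-\frac{m+o(1)}{\rho^2}\qquad(\rho\to\infty).
\end{equation}
In Sects.~4 and 5 we consider these two cases and choose the unit of length so that $m=1$. There $o(1)$ denotes a quantity which tends to zero as $L\to\infty$, uniformly in the other variables unless stated otherwise.

\section{General Results.\\ An Exact Mel'nikov Function}

The Keplerian parabola $\chi(u)=(R(u),\dot R(u))$ is given by
\begin{equation}\label{par}
u=\frac{L^3}2\Big(\tau+\frac{\tau^3}3\Big),\qquad R=\frac{L^2}2(1+\tau^2),\qquad R\dot R=L\tau.
\end{equation}
The critical values of $\tau\mapsto u$ are $\pm iL^3/3$, so $\tau(u)$ extends holomorphically to the strip $|\im u|<L^3/3$. Let $\ell(u)$ be the distance from $u$ to these two points. We shall use the orbits $\chi(t-t_0+s)$, where the time $t$ is always real and
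\[
s\in D=\{|\re s|<1,\ |\im s|<L^3/3-1\}.
\]
On the line $u\in s+\R$ one has $\ell(u)\ge1$ and $\ell(u)\asymp\ell(s)+|u-s|$. For vectors in $\mathbb C^2$ we put
\[
|v|_u=\frac{\max(|v_1|,\ \ell(u)|v_2|)}{|R(u)|},\qquad v\wedge\tilde v=v_1\tilde v_2-v_2\tilde v_1,
\]
so that $|v\wedge\tilde v|\le2|R|^2\ell^{-1}|v|_u|\tilde v|_u$.

The Keplerian variational equation $\dot v=A(u)v$ has the solution $\zeta=\dot\chi$. As a second solution we take $\eta=(\eta_1,\dot\eta_1)$, where
\begin{equation}\label{eta}
\eta_1=\frac{L^4\,\Pi(\tau)}{4(1+\tau^2)},\qquad \Pi=-1+3\tau^2+\tau^4+\frac{\tau^6}5+a(s)\tau,
\end{equation}
and $a(s)=-7\int_0^{\tau(s)}(1+x^2)^3dx$. Indeed $\frac d{d\tau}(\Pi/\tau)=(1+\tau^2)^3/\tau^2$, which gives $\zeta\wedge\eta=1$. The constant $a(s)$ is real for real $s$, and cancels the pole of $\eta$ as $s$ approaches a singularity. A similar cancellation is used in \cite[Lemma 2.1]{HW}.

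\begin{lemma}\label{kep}
For $s\in D$ and $u\in s+\R$ one has $|\arg R|\le\pi/4$ and
\[
|R|^2\asymp L\ell+\ell^{4/3},\qquad |Av|_u\le\frac C\ell|v|_u,\qquad |\zeta|_u\le\frac C\ell,\qquad |\eta|_u\le\frac{C\ell^2}{|R|^2}.
\]
At $u=s$ one has $|R|^2\asymp L\ell$.
\end{lemma}

\pf By symmetry let $\im s\ge0$. Write $\tau=\tau_1+i\tau_2$, so that
\[
0\le\tau_2(1+\tau_1^2-\tau_2^2/3)<2/3 .
\]
The value $|\tau_2|=1$ cannot occur in the strip, hence $0\le\tau_2<1$. The inequality reads $3\tau_2\tau_1^2<(1-\tau_2)^2(2+\tau_2)$, and it implies $2|\tau_1|\tau_2\le1-\tau_2^2$. This proves $|\arg R|\le\pi/4$. Next,
\begin{equation}\label{fac}
u-iL^3/3=L^3(\tau-i)^2(\tau+2i)/6 ,
\end{equation}
and therefore
\[
\ell\asymp L^3|\tau-i|^2(1+|\tau|),\qquad |R|\asymp L^2|\tau-i|(1+|\tau|).
\]
These relations and the boundedness of $\tau(s)$ give the assertions on $R$. The bounds on $A$ and $\zeta$ follow from (\ref{par}) and $\ddot R=L^2R^{-3}-R^{-2}$.

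Replace for a moment $a(s)$ by $a_*=-16i/5$, its limit at $s=iL^3/3$. Then $\Pi(i)=0$, and the formula for the derivative of $\Pi/\tau$ shows that this zero has order four. Hence $|\eta_1|\le CL^4|\tau-i|^3(1+|\tau|)$ and $|\dot\eta_1|\le CL|\tau-i|$, as required. The actual $\eta$ differs from this solution by $L^5(a(s)-a_*)\zeta/8$, and
\[
L^5|a(s)-a_*|\le CL^5|\tau(s)-i|^4\le C\frac{\ell(s)^3}{|R(s)|^2}\le C\frac{\ell(u)^3}{|R(u)|^2}.
\]
The last step holds because $\ell^3/(L\ell+\ell^{4/3})$ is increasing.\eop

We record a consequence for later use:
\begin{equation}\label{star}
|v-\zeta|_u=o(1)/\ell\quad\Longrightarrow\quad v\wedge\eta=1+o(1).
\end{equation}

Now put $z=(\rho,y)=\chi(u)+v$ with $u=t-t_0+s$. In the tube $|v|_u\le1/10$ we have $|\arg\rho|\le3\pi/10$, $|\rho|\asymp|R|\ge\sqrt L/C$ and, since $\delta\ge-1/2$, $w\le C|R|/\ell$. By (\ref{sys}) and (\ref{eff}) the equation for $v$ is
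\begin{equation}\label{var}
\dot v=Av+G,\qquad \ell\,|G|_u\le C|v|_u^2+o(1),
\end{equation}
with $G$ holomorphic in $v$ and $s$.

\begin{lemma}\label{half}
There is $\beta>0$ such that, for large $L$, all $t_0\in\R$, $s\in D$ and each sign, exactly one solution $z^\pm(t;t_0,s)$ satisfies $|v|_u\le\beta$ for $\pm(t-t_0)\ge0$ and has an initial value of the form
\[
z^\pm(t_0)=\chi(s)+c^\pm(t_0,s)\,\eta(s).
\]
For this solution $\sup|v|_u=o(1)$. The functions $c^\pm$ are continuous, $2\pi$-periodic in $t_0$, holomorphic in $s$ and real for real $s$.
\end{lemma}

\pf Write $v=(v\wedge\eta)\zeta+(\zeta\wedge v)\eta$. The first coefficient must vanish at $t_0$. The second is $O(|R|^2/\ell^2)$ and so vanishes at infinity. The problem is therefore equivalent to
\begin{equation}\label{int}
v(t)=\zeta\int_{t_0}^tG\wedge\eta\,dt'-\eta\int_t^{\pm\infty}\zeta\wedge G\,dt'.
\end{equation}
Let $\|G\|=\sup\ell|G|_u$. By Lemma \ref{kep}, $|G\wedge\eta|\le C\|G\|$ and $|\zeta\wedge G|\le C\|G\|\,|R|^2\ell^{-3}$. Moreover $|t-t_0|\le C\ell$ and
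\[
\Big|\int_t^{\pm\infty}(L\ell^{-2}+\ell^{-5/3})\,dt'\Big|\le C|R|^2\ell^{-2}.
\]
Thus the right-hand side of (\ref{int}) has norm at most $C\|G\|$. By (\ref{var}) and Cauchy's estimates, $v\mapsto\ell G$ has Lipschitz constant $C\beta+o(1)$ on $|v|_u\le\beta$. For small fixed $\beta$ and large $L$ we obtain a contraction of the ball $\sup|v|_u\le\beta$, whose fixed point has norm $o(1)$. The iterates starting from $v=0$ have the stated continuity, periodicity, holomorphy and reality, and they converge locally uniformly.\eop

For real $s$ the points $z^\pm(t_0;t_0,s)$ describe arcs of the stable and unstable manifolds of infinity. The two half-orbits join if and only if the function
\begin{equation}\label{M}
M(t_0,s)=c^--c^+=\int_{-\infty}^{+\infty}\zeta\wedge G\,dt
\end{equation}
vanishes. This is the bifurcation function of \cite{CHM,CS}, with no truncation to first order. We evaluate it near the top of $D$.

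\begin{lemma}\label{top}
Fix $\kappa>1$ and put $s_\kappa=i(L^3/3-\kappa)$, $\gamma=1+\delta/2$. Then, uniformly in $t_0$,
\begin{equation}\label{lim}
\lim_{L\to\infty}L^{\delta/2}M(t_0,s_\kappa)=\frac{2\pi i}{2^\gamma\,\Gamma(\gamma)}\sum_{k\ge1}k^{\gamma-1}f_k\,\ee^{-k\kappa}\ee^{ikt_0}.
\end{equation}
\end{lemma}

\pf Lemma \ref{kep} and $\delta\ge-1/2$ give $|R|^{-\delta}\le CL^{-\delta/2}\ell^{1/3}$. Hence (\ref{en}) yields, in the tube,
\begin{equation}\label{tail}
|\dot h|\le CL^{-\delta/2}\ell^{-8/3},\qquad |E-h|\le CL^{-\delta/2}\ell^{-2/3}.
\end{equation}
Let $h^\pm(t)$ and $E^\pm(t)$ be the energies along $z^\pm$. Since $h^\pm\to0$ as $t\to\pm\infty$, it follows that $|E^\pm|\le CL^{-\delta/2}\ell^{-2/3}$.

We first compare $M$ with the jump of $E$ at $t_0$. On the segment $\chi(s)+c\eta(s)$ joining $z^+(t_0)$ to $z^-(t_0)$ we have $\partial_ch=(y,-U')\wedge\eta=1+o(1)$, by (\ref{star}). The segment has length $o(1)$ in the norm $|\cdot|_s$. By (\ref{tail}) and Cauchy's estimates, $E-h$ varies along it by $o(L^{-\delta/2})$. Therefore
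\begin{equation}\label{jump}
(1+o(1))M=E^-(t_0)-E^+(t_0)+o(L^{-\delta/2}).
\end{equation}
For every $N\ge1$, integrating $\dot E$ along the two half-orbits,
\begin{equation}\label{work}
E^-(t_0)-E^+(t_0)=\int_{t_0-N}^{t_0+N}pF_1(r,t)\,dt+O(L^{-\delta/2}N^{-2/3}).
\end{equation}
For fixed $N$ and $|t-t_0|\le N$, formulas (\ref{par}) and (\ref{fac}) give
\[
R^2=2L\big(\kappa+i(t-t_0)\big)(1+o(1)),\qquad R\dot R=iL(1+o(1)).
\]
On this interval $r=R(1+o(1))$ and $p=\dot R(1+o(1))$, by Lemma \ref{half} and (\ref{ch}). We insert (\ref{hyp}) in (\ref{work}), and let first $L$ and then $N$ tend to infinity. The limit in (\ref{lim}) is found to be
\[
i\,2^{-\gamma}\int_{-\infty}^{+\infty}f(t_0+t)(\kappa+it)^{-\gamma}dt .
\]
Since $f$ has a periodic primitive, one integration by parts makes this integral absolutely convergent. Its Fourier coefficients in $t_0$ are then given by Laplace's formula: $\int_\R\ee^{ikt}(\kappa+it)^{-\gamma}dt$ equals $2\pi k^{\gamma-1}\ee^{-k\kappa}/\Gamma(\gamma)$ for $k>0$, and $0$ for $k<0$.\eop

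We fix $\kappa$ so large that in (\ref{lim}) the modulus of the term $k=k_0$ exceeds the sum of the moduli of all the others. Let $\T=\R/2\pi\mathbb Z$, and let $\mathcal C=\T\times[-s_\kappa,s_\kappa]$, where the second factor is a segment of the imaginary axis. The {\em multiplicity} of a zero $(t_*,s_*)$ of $M$ is the order of $s_*$ as a zero of $M(t_*,\cdot)$.

\begin{lemma}\label{count}
For large $L$, the function $M$ has exactly $2k_0$ zeros on $\mathcal C$, counted with multiplicity.
\end{lemma}

\pf By Lemma \ref{top}, $M(\cdot,s_\kappa)$ has no zeros and has winding number $k_0$. Its conjugate $M(\cdot,-s_\kappa)$ has winding number $-k_0$. Orient $\mathcal C$ by $(t_0,\im s)$. The winding number along its boundary is then $-2k_0$. All multiplicities are finite, since $M(t_*,s_\kappa)\ne0$. It suffices to show that a zero $(t_*,s_*)$ of multiplicity $n$ is isolated on $\mathcal C$ and has index $-n$.

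Consider $\Theta(s,c)=\chi(s)+c\eta(s)$ near $(s_*,c^\pm(t_*,s_*))$. There $c=o(|R|^2/\ell^2)$. Taking into account the dependence of $a$ on $s$,
\[
\partial_s\Theta=\zeta+c\,(A\eta-7L^{-2}R^2\zeta),\qquad \partial_c\Theta=\eta .
\]
Since $|R(s)|^2\asymp L\ell(s)$, (\ref{star}) applies to $\partial_s\Theta$. Hence $(s,c)$ are local holomorphic coordinates. By (\ref{var}), (\ref{star}) also applies to $\dot z$, so along solutions
\[
\dot s=\frac{\dot z\wedge\eta}{\partial_s\Theta\wedge\eta}=1+o(1).
\]

The graphs $c=c^\pm(t,s)$ are locally invariant. Indeed, let $(s',c')$ be the coordinates of $z^\pm(\cdot\,;t,s)$ at a nearby time $t'$. The distance of this solution from $\chi(\cdot-t'+s')$ is $o(1)+O(|t'-t|+|s'-s|)<\beta$. The uniqueness in Lemma \ref{half} gives $c'=c^\pm(t',s')$.

Pull back the function $c^-(t_*,s)-c$ by the flow from time $t$ to time $t_*$. The result vanishes on $c=c^-(t,s)$ and has $c$-derivative close to $-1$. It therefore equals $\Lambda\,(c^-(t,s)-c)$, with $\Lambda$ continuous and close to $1$. Evaluating at $c=c^+(t,s)$, we get
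\[
M\big(t_*,S(t,s)\big)=\Lambda\,M(t,s),\qquad S(t,s)=s-(t-t_*)(1+o(1)),
\]
where $S$ is the $s$-coordinate of $z^+(t_*;t,s)$. On $\mathcal C$ the difference $s-s_*$ is imaginary. So $S-s_*$ vanishes locally only at $(t_*,s_*)$, and has index $-1$ there. The index of $M$ is thus $-n$.\eop

\section{General Results. From Zeros to Chaos}

All variables are now real. We define an eccentricity $e$, an anomaly $\theta$ and a new time $\phi$ by
\[
\xi:=\frac{L^2}\rho=1+e\cos\theta,\qquad P:=Ly=e\sin\theta,\qquad d\phi=\frac{L\,dt}{\rho^2}.
\]
In the region $\xi>0$, $e\le2$ we have $\rho\ge L^2/3$, $w\le C/L$ and $\nu\le\rho^{-3/2}$. There (\ref{sys}) and (\ref{eff}) give
\begin{equation}\label{osc}
\frac{d\xi}{d\phi}=-P+o(1)\,\xi,\qquad \frac{dP}{d\phi}=\xi-1+o(1).
\end{equation}
For $1/2\le e\le2$ this implies $de/d\phi=o(1)$ and $d\theta/d\phi=1+o(1)$. The pericentre section is
\[
\Sigma=\{\theta=0,\ 3/4\le e\le5/4\},
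\]
with coordinates $(t,e)$. On it $\dot y>0$. We say that a solution starting on $\Sigma$ {\em returns} if $\theta$ reaches $2\pi$.

For $s=0$ one has $\eta(0)=(-L^4/4,0)$. Hence $z^\pm(t_0;t_0,0)$ lies on $\Sigma$. Its eccentricity $e^\pm(t_0)=1+o(1)$ is continuous and periodic, and
\[
\Delta:=e^+-e^-
\]
has the same zeros as $M(\cdot,0)$.

\begin{lemma}\label{tri}
The solution starting at $(t_0,e)\in\Sigma$ returns if $e<e^+(t_0)$. Otherwise it escapes without returning, parabolically if $e=e^+(t_0)$ and hyperbolically if $e>e^+(t_0)$. The same holds in the past, with $e^-$ in place of $e^+$.
\end{lemma}

\pf If the solution does not return, $\phi$ tends to a finite value $\phi_\infty$, and $(\xi,P)$ converges. The limit has the form $(0,P_\infty)$, since otherwise the solution could be continued. As $\dot\rho$ is bounded, $t\to\infty$, and $p\to P_\infty/L\ge0$. Thus every solution returns, or escapes hyperbolically or parabolically.

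Returning is an open condition, and it holds at $e=3/4$. Hyperbolic escape holds at $e=5/4$. It is also open: by (\ref{osc}), if $P>0$ and $\xi$ is small compared with $P^2$, then $\xi$ reaches zero before $P$ is halved. So some $e$ gives a parabolic escape. By connectedness, it remains only to show that any such $e$ equals $e^+(t_0)$.

Put $\alpha=\phi_\infty-\phi$. Since $\theta\to\pi$, the initial value of $\alpha$ is $\pi+o(1)$. Variation of constants in (\ref{osc}), starting from $\alpha=0$, gives $\xi=O(\alpha)$ and
\[
P=\sin\alpha+o(1)\,\alpha .
\]
The first equation then gives $\xi=(1-\cos\alpha)(1+o(1))$. The parabola (\ref{par}) satisfies the same formulas without errors, at the time $u(\alpha)$ for which $\tau=\cot(\alpha/2)$. At that time $\ell\asymp L^3\alpha^{-3}$ and $R/\ell\asymp\alpha/L$. Hence $|z-\chi(u(\alpha))|_{u(\alpha)}=o(1)$. Also $dt=L^3d\phi/\xi^2$ gives $t-t_0=u(\alpha)+o(1)\,\ell$. Since $|\zeta|_u\le C/\ell$, the solution stays within $o(1)$ of $\chi(t-t_0)$. By Lemma \ref{half} it is $z^+(\cdot\,;t_0,0)$.\eop

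The next step is the classical argument that permanent capture has measure zero \cite{Ho}.

\begin{lemma}\label{sign}
If $\Delta\not\equiv0$, then $\Delta$ takes both signs.
\end{lemma}

\pf Suppose $\Delta\ge0$; the other case follows by reversing time. The open set $B=\{e^-(t)<e<e^+(t)\}\subset\Sigma$, with $t\in\T$, is not empty. Consider a solution starting in $B$. By Lemma \ref{tri} it has no earlier passage, and at every later passage $e<e^-\le e^+$. So it meets $B$ only once, and it returns after each passage.

A return which is not a passage has $e<3/4$. Since $e$ changes by $o(1)$ per turn, it cannot climb from $3/4$ to $7/8$ without a passage. The solution therefore makes infinitely many passages, or eventually stays in $e\le7/8$. In both cases it spends an infinite time in the compact set $\mathcal K=\{e\le2,\ \xi\ge1/8\}\times\T$.

The flow preserves $d\rho\,dy\,dt$. Hence the volume of $\mathcal K$ is at least the integral over $B$ of the time spent in $\mathcal K$, with respect to the positive flux $\dot y\,d\rho\,dt$. That integral is infinite, a contradiction.\eop

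\noindent{\em Proof of Theorem \ref{main}}. (a) By Lemma \ref{tri} and the observation on returns in the last proof, the solutions in question correspond to the zeros of $M(\cdot,0)$ on $\T$. There are at most $2k_0$ by Lemma \ref{count}, and then at least two by Lemma \ref{sign}. If $k_0=1$, both have multiplicity one. This says that the curves $c=c^+(t_0,s)$ and $c=c^-(t_0,s)$ are transversal at $s=0$.

(b) We use the coding by return times of Alekseev \cite{Al} and Moser \cite{Mo}. As in \cite{BW,ZG}, a topological crossing is sufficient: we need only the change of sign of $\Delta$.

For small $x>0$, the solution starting at $(t,e^+(t)-x)$ returns to $\Sigma$ after a time $T(t,x)$. By Lemma \ref{tri} it arrives with eccentricity $e^-(t+T)-X(t,x)$, where $X>0$. Both $T$ and $X$ are continuous. As $x\to0$ we have $T\to\infty$ uniformly in $t$, by continuous dependence on the initial data. Also $X\to0$ uniformly, because the backward return time is bounded on compact subsets of $\{e<e^-\}$. We extend $1/T$ and $X$ by zero to $x=0$.

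Choose $J=[t',t'']$, of length less than $2\pi$, with $\Delta(t')>0>\Delta(t'')$. Then choose a small $x_0>0$ and an integer $K$ such that
\[
2x_0+\max_{t,\ 0\le x\le x_0}X<\min\big(\Delta(t'),-\Delta(t'')\big),\qquad 2\pi(K-1)>\max_tT(t,x_0).
\]
Let $t_j\in J+2\pi N_j$ and $x_j\in[0,x_0]$. The points $(t_j,e^+(t_j)-x_j)$ are the successive passages of one solution if, for all $j$,
\begin{align*}
\mathcal A_j&:=\frac1{T(t_j,x_j)}-\frac1{t_{j+1}-t_j}=0,\\
\mathcal B_j&:=\Delta(t_j)-x_j+X(t_{j-1},x_{j-1})=0.
\end{align*}
Now $\mathcal A_j$ is negative for $x_j=0$ and positive for $x_j=x_0$. Likewise $\mathcal B_j$ is positive at the left end of the interval for $t_j$, and negative at the right end. Consider the map $(t_j,x_j)\mapsto(t_j+\mathcal B_j,\,x_j-\mathcal A_j)$, with each component truncated to its interval. It is a continuous self-map of a product of compact intervals, and has a fixed point by the Schauder--Tychonoff theorem. The signs just found exclude the endpoints, so all $\mathcal A_j$ and $\mathcal B_j$ vanish there.

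If $j$ is the last index, we drop $\mathcal A_j$ and prescribe $x_j=0$ or $x_j=-x_0$. If $j$ is the first index, we replace the term $X$ in $\mathcal B_j$ by $0$ or $-x_0$. By Lemma \ref{tri} these choices give parabolic and hyperbolic ends respectively. For periodic gaps we apply the argument to sequences $(t_j-2\pi N_j,x_j)$ of the same period.

(c) The speed is bounded along these solutions, so bounded gaps give a bounded end. Since $T=\int\rho^2d\phi/L\le7\max\rho^2/L$, unbounded gaps give an oscillatory end. The two ends can be chosen independently, which gives the sixteen combinations.

Finally, take all solutions of $\mathcal A_j=\mathcal B_j=0$ for two-sided sequences with gaps $K$ or $K+1$. Their values at $t=0$ form a compact set invariant under the period map. Recording which of the disjoint closed intervals $J+2\pi N$ contain a passage gives a continuous factor map. Its image is the subshift of binary sequences whose consecutive ones are $K$ or $K+1$ apart, and this has positive entropy.\eop

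\section{Applications to Celestial Mechanics.\\ The Gyld\'en Problem}

Let $f\not\equiv0$ be continuous and $2\pi$-periodic with zero mean, let $\lambda$ be given by (\ref{lam}), and consider
\begin{equation}\label{gy}
\ddot r=\frac{L^2}{r^3}-\frac1{r^2}+\ep\,\frac{f(t)}{r^{\delta+1}},\qquad \delta>-1,\quad \ep\ne0.
\end{equation}
For $\delta=1$ this is Gyld\'en's problem of a centre with periodically varying mass. For sinusoidal $f$ and $\delta>1/2$ it is, after rescaling, the example of \cite[Sect.~5]{CS}.

\begin{theorem}\label{gyl}
(a) If $\delta>-1/2$, or if $\delta=-1/2$ and $\ep^2\lambda<1$, all conclusions of Theorem \ref{main} hold for (\ref{gy}) at every large $L$.

\smallskip\noindent
(b) In all other cases, and for every $L>0$, a solution which is unbounded in the future (past) is hyperbolic in the future (past). There are no parabolic and no oscillatory motions.

\smallskip\noindent
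(c) If $\delta\ge-1/2$ and $L>0$ is arbitrary, conclusions (b) and (c) of Theorem \ref{main} hold for all sufficiently small $\ep\ne0$.
\end{theorem}

\pf Part (a) is a case of Theorem \ref{main}. In the rest of the proof $L$ is fixed, and constants may depend on it.

(b) Here $U=L^2/2\rho^2-1/\rho+\ep^2\lambda\rho^{-2\delta-2}$. Thus $-\rho U'\sim c_0\rho^{-n}$ with $c_0>0$, where $n=2$ if $\delta=-1/2$ and $\ep^2\lambda=1$, and $n=2\delta+2\in(0,1]$ otherwise. In each case $\nu w^2\le C\nu y^2+o(\rho^{-n})$ as $\rho\to\infty$. By Lemma \ref{nf} there is $\rho_1$ such that, for $\rho\ge\rho_1$,
\begin{equation}\label{rep}
|\rho\dot y-c_0\rho^{-n}|\le\frac{c_0}2\rho^{-n}+C\nu y^2,\qquad \frac d{dt}(\rho y)\ge\frac{c_0}{4\rho^2}.
\end{equation}
We may also assume $|\rho q|\le1/2$ and $1/2\le\psi'^2\le2$. Recall that $\psi'^2\rho\dot\rho=\rho y+\rho q$.

Take a solution unbounded in the future, and suppose that $\rho y<1$ whenever $\rho\ge\rho_1$. Then $\rho\dot\rho\le3$ there, and so $\frac d{dt}(\rho y)\ge c_0\dot\rho/12\rho$. Fix $\rho_2\ge\rho_1$ beyond the initial position. For arbitrarily large $\rho_3$ there is an arc going from $\rho_2$ to $\rho_3$ within $\rho\ge\rho_2$. It starts with $\dot\rho\ge0$, hence with $\rho y\ge-1/2$. Along it $\rho y$ increases by at least $(c_0/12)\log(\rho_3/\rho_2)$, which is a contradiction.

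So at some time $\rho\ge\rho_1$ and $\rho y\ge1$. These inequalities persist, and they give $\rho\dot\rho\ge1/4$ and $\dot\rho\asymp y$. Thus $\rho$ increases to infinity, and by (\ref{rep})
\[
-C\rho^{-\delta-3}y^2\le\frac{d(y^2)}{d\rho}\le C\rho^{-\delta-3}y^2+C\rho^{-n-1}.
\]
The powers of $\rho$ are integrable, so $y$ has a finite positive limit. By (\ref{ch}), $p$ has the same limit. The past is treated by reversing time.

(c) We repeat the previous arguments with $s=0$ only, and with $o(1)$ referring to $\ep\to0$. The functions $b,g,q$ now carry a factor $\ep$. Hence Lemma \ref{nf} holds for $|\rho|\ge L^2/4$, with a factor $\ep$ in every error term, and (\ref{eff}) holds there with $m+o(1)$ replaced by $1+O(\ep^2)$. This gives (\ref{var}) and (\ref{osc}), and with them Lemmas \ref{half}, \ref{tri} and \ref{sign}. The proofs of parts (b) and (c) of Theorem \ref{main} therefore apply as soon as $M(\cdot,0)\not\equiv0$.

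The additive errors in (\ref{tail})--(\ref{work}) also gain a factor $\ep$, and we obtain the usual Mel'nikov integral:
\[
\lim_{\ep\to0}\ep^{-1}M(t_0,0)=\int_{-\infty}^{+\infty}f(t_0+t)\,R^{-\delta-1}\dot R\,dt .
\]
Its $k_0$-th Fourier coefficient is a nonzero multiple of
\[
I=\int_{-\infty}^{+\infty}\tau(1+\tau^2)^{-\delta-1}\ee^{i\omega(\tau+\tau^3/3)}d\tau,\qquad \omega=k_0L^3/2 .
\]
We show that $I\ne0$ for every $\omega>0$. By Jordan's lemma the two half-lines may be turned to $\arg\tau=\pi/6$ and $5\pi/6$. On this contour we insert
\[
(1+\tau^2)^{-\delta-1}=\frac1{\Gamma(\delta+1)}\int_0^\infty x^\delta\ee^{-x(1+\tau^2)}dx ,
\]
and the double integral converges absolutely. The shift $\tau\to\tau-ix/\omega$ gives
\[
\int\ee^{-x\tau^2+i\omega(\alpha\tau+\tau^3/3)}d\tau=2\pi\omega^{-1/3}\,\ee^{\alpha x+2x^3/3\omega^2}\Ai\big(\omega^{2/3}(\alpha+x^2/\omega^2)\big),
\]
where $\Ai$ is the Airy function. We differentiate at $\alpha=1$ and put $Z=\omega^{2/3}(1+x^2/\omega^2)$. The result is
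\[
iI=\frac{2\pi\omega^{-4/3}}{\Gamma(\delta+1)}\int_0^\infty x^\delta\ee^{2x^3/3\omega^2}\big[x\Ai(Z)+\omega^{2/3}\Ai'(Z)\big]dx .
\]
For $Z>0$ one has $\Ai>0>\Ai'$ and $\Ai'(Z)^2-Z\Ai(Z)^2=\int_Z^\infty\Ai^2>0$. Since $\omega^{2/3}\sqrt Z>x$, the bracket is negative, and $I\ne0$.\eop

\noindent{\bf Remark}. For the perturbing potential $\ep\sqrt r\sin t$ we have $f=-\frac12\sin t$ and $\lambda=1/16$. This gives the critical amplitude $|\ep|=4$ announced in the Introduction. In cases {\em i)} and {\em ii)}, Theorem \ref{gyl} does not decide what happens when the amplitude is not small and $L<L_0$.

\section{Applications to Celestial Mechanics.\\ Potentials with Periodic Coefficients}

The Kepler, Manev, quadrupolar and Schwarzschild-type potentials considered in \cite{CS} are polynomials in $1/r$. When their coefficients vary periodically, there is a complete alternative.

\begin{theorem}
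Let $V(r,t)=-\sum_{n\ge1}\mu_n(t)r^{-n}$, where the $\mu_n$ are real, continuous and $2\pi$-periodic, $|\mu_n|\le C^n$ and $\av{\mu_1}>0$. Then either $V$ does not depend on time, or all conclusions of Theorem \ref{main} hold for $F=-\partial_rV$ at every large angular momentum.
\end{theorem}

\pf If $\mu_n$ is the first nonconstant coefficient, (\ref{hyp}) holds with $\mu=\av{\mu_1}$, $\delta=n$ and $f=-n(\mu_n-\av{\mu_n})$.\eop

In the first alternative the problem is integrable. In the second, the two homoclinic orbits are transversal whenever the first nonconstant coefficient has a nonzero first harmonic.

The theorem applies also to the equatorial plane of a source with axial and reflection symmetry, such as a pulsating oblate star. As a check, take the restricted isosceles problem, where $V=-(r^2+d(t)^2)^{-1/2}$ with $d=(1-\cos x)/2$ and $t=x-\sin x$. The first nonconstant coefficient is $\mu_3=-d^2/2$. Its first harmonic is a nonzero multiple of the Bessel value $J_1(1)\ne0$. We thus recover the transversality and the sixteen final motions proved for this model in \cite{GPSV}.

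\end{document}
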